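\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chz}{c_{\mathrm{HZ}}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Hamt}{\widetilde{\mathrm{Ham}}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\tp}{\tilde{\phi}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}

\begin{document}

\title[One-sided energy-capacity inequalities]{One-sided energy-capacity inequalities and uniqueness of Hamiltonians on all closed symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
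\maketitle

\begin{abstract}
Two Hamiltonians whose flows stay close for the spectral distance obey a comparison principle involving only their values on a given open set. We prove this on every closed symplectic manifold. We deduce that the uniqueness theorem of Humili\`ere, Leclercq and Seyfaddini holds without rationality, for the spectral distance of the Hamiltonian group rather than that of its universal cover, and for pointwise limits of Hamiltonians. A version of it holds with no convergence assumption on the Hamiltonians at all.
\end{abstract}

\section{Introduction and results}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$. One calls it rational if $\omega(\pi_2(M))$ is discrete, and monotone if $[\omega]$ is a real multiple of $c_1$ on $\pi_2(M)$. Neither is assumed unless we say so.

A smooth Hamiltonian $H$, not necessarily normalized, has a flow $\phi_H^t$ in $\Ham(M,\omega)$, which lifts to a path $\tp_H^t$ starting at the identity in the universal cover $\Hamt(M,\omega)$. We write $H\#K$ and $\bar H$ for the usual generators of $\phi^t_H\phi^t_K$ and $(\phi_H^t)^{-1}$. Let $c(H)$ be the spectral invariant associated with the unit of quantum cohomology \cite{Vit92,Sch,Oh}. It gives a pseudo-norm on the universal cover and a norm on the group:
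$$\tg(\tp_H^1)=c(H)+c(\bar H),\qquad \gamma(\phi)=\inf\{\tg(\tp)\,|\,\tp\text{ is a lift of }\phi\}.$$
The associated bi-invariant distances are denoted by the same letters. They are bounded above by the corresponding Hofer distances.

Does a limit of Hamiltonian flows determine the limit of their generators? For $C^0$--limits of flows, Viterbo \cite{Vit06} and Buhovsky--Seyfaddini \cite{BS} showed that it does. For the spectral distance, the best result we know of is the following.

\begin{theo}[Humili\`ere--Leclercq--Seyfaddini {\cite[Theorem 2]{HLS}}]\label{theo HLS}
Assume that $M$ is rational. Let $I$ be an open interval and $U\subset M$ an open set. If $\tg(\tp^t_{H_k},\tp^t_{K_k})\to0$ for all $t\in I$, and if $H_k\to H$ and $K_k\to K$ uniformly on $I\times U$, then $H-K$ is a function of time on $I\times U$.
\end{theo}

In \cite{HLS}, $\tg$ may be replaced by $\gamma$ only when spectral invariants descend to $\Ham(M,\omega)$. Our main theorem dispenses with rationality, with the universal cover, and with the convergence of the Hamiltonians. As usual, a set is residual if it contains a countable intersection of dense open sets.

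\begin{theo}\label{theo main}
Let $M$ be any closed connected symplectic manifold and $I$ an open interval. Let $H_k$ and $K_k$ be smooth Hamiltonians such that $\gamma(\phi^t_{H_k},\phi^t_{K_k})\to0$ for all $t$ in a residual subset of $I$. Then, for all $(t,x,y)$ in a residual subset of $I\times M\times M$,
$$\liminf_{k\to\infty}\big(H_k(t,x)-H_k(t,y)\big)\leq\limsup_{k\to\infty}\big(K_k(t,x)-K_k(t,y)\big).$$
\end{theo}

Since $\gamma\leq\tg$, the next statement contains Theorem \ref{theo HLS}.

\begin{corol}\label{corol unique}
In the setting of Theorem \ref{theo main}, let $U\subset M$ be open, not necessarily connected. If $H_k\to H$ and $K_k\to K$ pointwise on $I\times U$, and $H-K$ is continuous, then $H-K$ is a function of time on $I\times U$.
\end{corol}

\subsection*{Applications}
When the flows approach each other uniformly in time, our method covers generators that are only integrable in time. It also shows that the Hofer length, measured on any open set, is lower semicontinuous for the spectral distance.

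\begin{corol}\label{corol L1}
Let $U\subset M$ be open and non-empty. Suppose that $\gamma(\phi^t_{H_k},\phi^t_{K_k})\to0$ uniformly on $[0,1]$ and that $K_k\to K$ in $L^1([0,1],C^0(\overline U))$.
\begin{enumerate}
\item We have $\liminf_k\int_0^1\osc_U H_k(t,\cdot)\,dt\geq\int_0^1\osc_U K(t,\cdot)\,dt$.
\item If also $H_k\to H$ in the same space, then $H_t-K_t$ is constant on $U$ for almost every $t$.
\end{enumerate}
\end{corol}

Thus, on every closed manifold, a generalized Hamiltonian in the sense of Humili\`ere \cite{Hum} has at most one representative in $L^1([0,1],C^0(M))$, up to functions of time.

\subsection*{Key technique involved in the proof of the main result}
A function on $M$ is \emph{slow} if its flow has no non-constant orbit of period at most $1$. As in \cite{HLS}, $\chz(U)$ is the supremum of $\max f$ over the slow non-negative $f\in C_c^\infty(U)$.

The energy-capacity-type inequalities of \cite[Theorems 5 and 7]{HLS}, and their Lagrangian analogs in \cite{HLS2}, concern Hamiltonians that are constant, or nearly so, on an open set. For instance, if $M$ is monotone and $H=C$ on $U$, then
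\begin{equation}\label{eq HLS}
\tg(\tp^1_H)<\chz(U)\quad\Longrightarrow\quad|c(H)-C|\leq\chz(U).
\end{equation}
On rational manifolds this holds modulo $\omega(\pi_2(M))$, and on irrational ones such a statement would be empty. Our inequality needs only a one-sided bound on $U$ and involves no periods. In exchange, the hypothesis bears on the whole path.

\begin{theo}\label{theo base}
Let $U\subset M$ be open and non-empty, and let $H$, $K$ be smooth Hamiltonians. At least one of the following holds:
\begin{enumerate}
\item $\tg(\tp_H^t,\tp_K^t)\geq\frac12\chz(U)$ for some $t\in[0,1]$,
\item $\displaystyle c(\bar K\#H)\geq\int_0^1\Big(\inf_UH_t-\sup_UK_t\Big)\,dt$.
\end{enumerate}
\end{theo}

Given non-empty open sets $U_+$ and $U_-$, put
$$D_t(H,K)=\Big(\inf_{U_+}H_t-\sup_{U_-}H_t\Big)-\Big(\sup_{U_+}K_t-\inf_{U_-}K_t\Big).$$
Applying Theorem \ref{theo base} to $(U_+,H,K)$ and to $(U_-,K,H)$, and adding, gives:

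\begin{corol}\label{corol two sets}
If $\tg(\tp_H^t,\tp_K^t)<\frac12\min\{\chz(U_+),\chz(U_-)\}$ for all $t\in[0,1]$, then $\tg(\tp_H^1,\tp_K^1)\geq\int_0^1D_t(H,K)\,dt$.
\end{corol}

The same lower bound holds on the group itself, under a smaller threshold.

\begin{theo}\label{theo Ham}
For all non-empty open sets $U_\pm\subset M$ there is $\eps_0>0$ with the following property. If $\gamma(\phi_H^t,\phi_K^t)<\eps_0$ for all $t\in[0,1]$, then
$$\gamma(\phi_H^1,\phi_K^1)\geq\int_0^1D_t(H,K)\,dt.$$
\end{theo}

Testing a flow against a slow function supported in $U$ is the idea of \cite{HLS}. We replace their study of the action spectrum by an induction along the path. It rests on the Mayer--Vietoris property of Varolgunes \cite{Var} and on the bound of Kislev--Shelukhin \cite{KS} for Usher's boundary depth \cite{Ush11}. Mayer--Vietoris and boundary depth were combined earlier by Viterbo \cite{Vit22}, in cotangent bundles, where each gluing raises the action level by the boundary depth. Here arbitrarily many gluings are performed at one fixed level.

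\subsection*{Sharpness of the results}
The lower bounds in Theorem \ref{theo base} and Corollary \ref{corol two sets} are attained. The factor $\frac12$ in the threshold cannot be replaced by a number larger than $1$. We have not determined its best value in $[\frac12,1]$.

In Theorem \ref{theo main}, ``residual'' cannot be replaced by ``of full measure'', either in the conclusion or in the hypothesis. Finally, some assumption on the whole path is necessary, because \eqref{eq HLS} fails on every non-monotone manifold. These facts are proved in Section \ref{section examples}.

\section{A review of spectral invariants}\label{section review}

We use Hamiltonian Floer theory over $\Q$, with the action convention of \cite{HLS}. On semipositive manifolds it is classical \cite{MS}. In general, like the definition of $c$ itself, it relies on virtual techniques \cite{FOOO,Par}.

Let $\mathcal G=\Hamt(M,\omega)\times\R$. For a Hamiltonian $H$, let $[H]_t\in\mathcal G$ consist of $\tp_H^t$ and the integral over $[0,t]$ of the mean value of $H$, and let $[H]=[H]_1$. Both $\#$ and concatenation induce the product of $\mathcal G$. Set $\|H\|=\int\max_M|H_t|\,dt$.

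\begin{prop}[\cite{Oh,FOOO,Ush10}]\label{prop spectral}
The number $c(H)$ depends only on $[H]$. Write $\tg(g)=c(g)+c(g^{-1})$ for $g\in\mathcal G$, and $\tg(H)=\tg([H])$.
\begin{enumerate}
\item (Shift) $c(H+r)=c(H)+\int r$ for every function of time $r$.
\item (Triangle inequality, invariance) $c(gh)\leq c(g)+c(h)$ and $c(hgh^{-1})=c(g)$.
\item (Continuity) $c(H)-c(G)\leq\int\max_M(H_t-G_t)\,dt$. In particular $|c(H)-c(G)|\leq\|H-G\|$ and $|\tg(H)-\tg(G)|\leq2\|H-G\|$.
\item (Slow functions) If $f$ is slow, then $c(f)=\max f$.
\item (Displacement) $c(H)$ is at most the displacement energy of any compact set containing the supports of all the $H_t$.
\end{enumerate}
\end{prop}

The last two items are Proposition 4.1 and Proposition 3.1 of \cite{Ush10}.

Let $\Lambda$ be the universal Novikov field in the variable $T$, with valuation $v$, and let $\Lambda_0=\{v\geq0\}$ and $\Lambda_+=\{v>0\}$. Extend $v$ to $QH=H^*(M;\Lambda)$ as the least valuation of a coefficient. For a non-degenerate $G$, let $C(G)$ be the free $\Lambda_0$--module generated by the contractible $1$--periodic orbits, a Floer trajectory of energy $E$ being counted with weight $T^E$. The Floer homology below the action level $\lambda$ is
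$$HF^\lambda(G)=H\big(C(G)\otimes_{\Lambda_0}T^{-\lambda}\Lambda_+\big).$$
For arbitrary $G$, define $HF^\lambda(G)$ as the direct limit over non-degenerate $G'>G$ decreasing to $G$. The PSS isomorphism gives maps $\pi:HF^\lambda(G)\to QH$, and $c(G)$ is the infimum of the $\lambda$ for which $1\in\pi(HF^\lambda(G))$.

If $G'\leq G+r$, where $r$ is a function of time with $\int r\leq\mu-\lambda$, there is a continuation map $HF^\lambda(G)\to HF^\mu(G')$. These maps are compatible with composition and with $\pi$. By the \emph{image} of a class we always mean its image under one of them.

The following lemma is due to Kislev and Shelukhin \cite{KS}, who state it for monotone manifolds. Their argument is general, and we recall it.

\begin{lemma}\label{lemma depth}
If $z\in HF^\mu(G)$ satisfies $\pi(z)=0$, then the image of $z$ in $HF^\lambda(G)$ vanishes for all $\lambda>\mu+\tg(G)$.
\end{lemma}

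\begin{proof}
The pair-of-pants product $HF^a(G)\otimes HF^b(G')\to HF^{a+b}(G\#G')$ is associative and unital, and $\pi$ carries it to the quantum product. Choose $a>c(G)$ and $b>c(\bar G)$ with $a+b=\lambda-\mu$, and classes $x\in HF^a(G)$ and $y\in HF^b(\bar G)$ with $\pi(x)=\pi(y)=1$. For the zero Hamiltonian, $\pi$ is injective at every level. Hence $y*z=0$ and $x*y$ is the unit. The image of $z$ in $HF^\lambda(G)$ is therefore $(x*y)*z=x*(y*z)=0$.
\end{proof}

The next lemma is a form of \cite[Proposition 4.1.1]{Var}, and the proof is that of Varolgunes.

\begin{lemma}\label{lemma MV}
Let $B$, $F$, $P$ be Hamiltonians with $F,P\geq0$. Suppose that no $1$--periodic orbit of $B$, $B+F$, $B+P$ or $B+F+P$ has a graph meeting both $\supp F$ and $\supp P$. If $u\in HF^\lambda(B+F)$ and $u'\in HF^\lambda(B+P)$ have the same image in $HF^\lambda(B)$, then both are images of one class in $HF^\lambda(B+F+P)$.
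\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the hypothesis persists under $C^2$--small perturbations of $B$. Since direct limits are exact, we may assume that all four Hamiltonians are non-degenerate.

Monotone homotopies within the family $B+aF+bP$, $(a,b)\in[0,1]^2$, give a square of chain maps between the four complexes, together with a chain homotopy making it commute. Each solution is weighted by $T^E$, where $E\geq0$ is its loss of action. Let $(C,d)$ be the total complex of the square.

Modulo $\Lambda_+$, only solutions with $E=0$ contribute, and these are stationary at a periodic orbit. So $C/\Lambda_+C$ is a direct sum of complexes, one for each loop $x$ that is an orbit of at least one of the four Hamiltonians. Suppose that the graph of $x$ misses $\supp P$. Then adding $P$ changes nothing near $x$, and the stationary solutions on the two edges in the direction of $P$ are regular and count $1$. The summand of $x$ is thus the cone of an isomorphism, hence acyclic. Otherwise the graph of $x$ misses $\supp F$, and the same argument applies to the other two edges.

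Lift a contracting homotopy of $C/\Lambda_+C$ to a map $h$ on $C$. As $C$ is free of finite rank over a local ring, $dh+hd$ is invertible, so $C$ is contractible. Hence $C\otimes T^{-\lambda}\Lambda_+$ is acyclic, and
$$HF^\lambda(B+F+P)\to HF^\lambda(B+F)\oplus HF^\lambda(B+P)\to HF^\lambda(B)$$
is exact, the second arrow being the difference of the continuation maps.
\end{proof}

To pass from $\tg$ to $\gamma$ we need two more standard facts. First, by Gromov compactness there is $\hbar>0$ such that
\begin{equation}\label{eq hbar}
v(a*b-a\cup b)\geq\hbar+v(a)+v(b)\qquad\text{for all }a,b\in QH.
\end{equation}
Second, the Seidel representation \cite{Sei} gives a homomorphism from the central subgroup $\pi_1(\Ham(M,\omega))\subset\Hamt(M,\omega)$ to $QH^\times/\Lambda^\times$. If $S\in QH^\times$ represents the image of a loop $\ell$, then
\begin{equation}\label{eq Seidel}
\tg(\ell)=-v(S)-v(S^{-1}),
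\end{equation}
see \cite{McD,FOOO,HJL}.

\section{Proofs of the energy-capacity-type inequalities}

Theorems \ref{theo base} and \ref{theo Ham} both follow from one statement, in which the path may start at any point of $\mathcal G$.

\begin{prop}\label{prop core}
Let $f\in C_c^\infty(U)$ be slow and non-negative, with maximum $m$. Let $g_0\in\mathcal G$ and $g_t=[K]_t^{-1}[H]_t\,g_0$. If $2\tg(g_t)<m$ for all $t\in[0,1]$, then
$$c(g_1)+m\geq c([f]\,g_0)+\int_0^1\Big(\inf_UH_t-\sup_UK_t\Big)\,dt.$$
\end{prop}

\begin{proof}
We may subtract from $H$ a smooth function of time lying just below $\inf_UH_t$, and from $K$ one lying just above $\sup_UK_t$. By the shift property, it then suffices to prove that $c(g_1)+m\geq c([f]g_0)$ when
$$H\geq0\geq K\quad\text{on }[0,1]\times U.$$

\medskip\noindent\textbf{Subdividing the path.}
It is convenient to parametrize the time circle by $s\in[-1,3]$. Represent $g_0$ by a Hamiltonian $L$ supported in $(-1,0)\times M$. Let $F(s,x)=\rho(s)f(x)$, where $\rho\geq0$ is supported in $(1,2)$ and has integral $1$.

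Fix $A>0$ bounding $|H|$ and $|K|$. Let $N$ be a large integer and $\delta=4A/N$. For $1\leq i\leq N$, choose a smooth function $0\leq\rho_i\leq1$ supported in $(\frac{i-1}N,\frac iN)$ with $\int\rho_i\geq\frac1N-\frac1{N^2}$. For $0\leq j\leq N$, set
$$G_j(s,x)=L(s,x)+\sum_{i=1}^j\Big(\rho_i(s)H(s,x)-\rho_i(3-s)K(3-s,x)\Big),$$
and write $c_j=c(G_j)$ and $\gamma_j=\tg(G_j)$. If the $\rho_i$ were the indicator functions of their intervals, $G_j$ would represent $g_{j/N}$. By continuity, $|c_j-c(g_{j/N})|\leq\delta$ and $|\gamma_j-\tg(g_{j/N})|\leq\delta$. So for $N$ large,
\begin{equation}\label{eq margin}
2\gamma_j+4\delta<m\qquad\text{for all }j.
\end{equation}
The element $[G_j+F][G_j]^{-1}$ is conjugate to $[f]$, and $c(f)=m$. The triangle inequality and \eqref{eq margin} give
\begin{equation}\label{eq lower}
c(G_j+F)\geq m-c([G_j]^{-1})=m+c_j-\gamma_j>c_j+\gamma_j+4\delta.
\end{equation}

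Next, choose a smooth $\kappa:M\to[0,1]$ which vanishes near $\supp f$ and equals $1$ outside $U$. For $1\leq j\leq N$, define
$$P_j(s,x)=A\,\kappa(x)\big(\rho_j(s)+\rho_j(3-s)\big),\qquad B_j=G_{j-1}-P_j.$$
The sign conditions on $U$ imply $H+A\kappa\geq0$ and $-K+A\kappa\geq0$ on all of $M$. Therefore
$$B_j\leq G_j,\qquad B_j\leq G_{j-1}.$$
Moreover $\|G_j-G_{j-1}\|\leq\delta$ and $\|G_j-B_j\|\leq\delta$, so that
\begin{equation}\label{eq close}
c_{j-1}\leq c_j+\delta,\qquad\tg(B_j)\leq\gamma_j+2\delta.
\end{equation}

Lemma \ref{lemma MV} applies to $(B_j,F,P_j)$. Indeed, both $F$ and $P_j$ are supported over the time interval $[\frac{j-1}N,3-\frac{j-1}N]$, on which $G_{j-1}$ vanishes. On this interval each of the four Hamiltonians equals $0$, $F$, $-P_j$ or $F-P_j$, and so its flow preserves $\supp f$. An orbit whose graph meets $\supp F$ thus stays in $\supp f$ during the whole interval, and its graph misses $\supp P_j$.

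\medskip\noindent\textbf{Descending induction at a fixed level.}
Put $\lambda=c_N+m+\delta$. Call an index $j$ \emph{good} if $c_j+\delta\leq\lambda$ and there is a class $x\in HF^{c_j+\delta}(G_j)$ with $\pi(x)=1$ whose image in $HF^\lambda(G_j)$ is also the image of some $w\in HF^\lambda(G_j+F)$. In that case $\pi(w)=1$, so
\begin{equation}\label{eq good}
\lambda\geq c(G_j+F).
\end{equation}

The index $N$ is good. Indeed $0\leq F\leq m\rho$, so the map $HF^{c_N+\delta}(G_N)\to HF^\lambda(G_N)$ factors through $HF^\lambda(G_N+F)$.

Suppose that $j\geq1$ is good, with classes $x$ and $w$, and let $\mu=c_j+2\delta$. By \eqref{eq good}, \eqref{eq lower} and \eqref{eq close},
$$\lambda>\mu+\tg(B_j)\qquad\text{and}\qquad c_{j-1}+\delta\leq\mu.$$
Pick any $x'\in HF^{c_{j-1}+\delta}(G_{j-1})$ with $\pi(x')=1$. Both $x$ and $x'$ have images in $HF^\mu(B_j)$, and $\pi$ kills the difference of these images. By Lemma \ref{lemma depth}, $x$ and $x'$ have the same image $z$ in $HF^\lambda(B_j)$.

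Let $u$ be the image of $w$ in $HF^\lambda(B_j+F)$. Let $u'$ be the image of $x'$ in $HF^\lambda(G_{j-1})=HF^\lambda(B_j+P_j)$. Both $u$ and $u'$ map to $z$. By Lemma \ref{lemma MV}, $u'$ is the image of a class in
$$HF^\lambda(B_j+F+P_j)=HF^\lambda(G_{j-1}+F).$$
Hence $j-1$ is good.

It follows that $0$ is good. As $[G_0+F]=[f]g_0$, inequality \eqref{eq good} yields $c([f]g_0)\leq\lambda\leq c(g_1)+m+2\delta$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo base}]
If (1) fails, there is a slow non-negative $f\in C_c^\infty(U)$ whose maximum $m$ exceeds $2\max_t\tg(\tp_H^t,\tp_K^t)$. Apply Proposition \ref{prop core} with $g_0=1$, and use $c(f)=m$.
\end{proof}

On $\Ham(M,\omega)$, the lift that nearly realizes $\gamma$ may change many times along a path. The next lemma shows that these changes do not accumulate. Splitting a Seidel element into a multiple of the unit and a remainder is an idea used by McDuff \cite{McD}.

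\begin{lemma}\label{lemma loops small}
Let $0<\delta<\hbar/4n$, and let $\Pi\subset\pi_1(\Ham(M,\omega))$ be the subgroup generated by the loops with $\tg\leq\delta$. Then $\tg\leq4n\delta$ on $\Pi$.
\end{lemma}

\begin{proof}
Consider the additive subgroup
$$\mathfrak m=\Lambda_+\cdot1\ \oplus\ \bigoplus_{j=1}^{2n}T^{-j\delta}H^j(M;\Lambda_0)\subset QH.$$
It is closed under the cup product, it contains every class of positive valuation, and $v\geq-2n\delta$ on it. By \eqref{eq hbar}, it is closed under the quantum product. Hence so is $1+\mathfrak m$.

Suppose that $\tg(\ell)\leq\delta$, and represent the Seidel element of $\ell$ by $S$ with $v(S)=0$. Then $v(S^{-1})\geq-\delta$ by \eqref{eq Seidel}. Let $\sigma,\sigma'\in\Lambda$ be the degree zero components of $S$ and $S^{-1}$. By \eqref{eq hbar}, $v(1-\sigma\sigma')\geq\hbar-\delta>0$. Hence $v(\sigma)=-v(\sigma')\leq\delta$, and $\sigma^{-1}S\in1+\mathfrak m$.

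The generating set of $\Pi$ is symmetric. So for every $\ell\in\Pi$, the Seidel elements of $\ell$ and $\ell^{-1}$ have representatives $S,S'\in1+\mathfrak m$. The product $S*S'$ is a scalar lying in $1+\mathfrak m$, hence has valuation zero. Thus $v(S^{-1})=v(S')$, and $\tg(\ell)=-v(S)-v(S')\leq4n\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo Ham}]
Choose a Hamiltonian diffeomorphism $\psi$ and a non-negative function $f_+$, supported in $U_+$ and with maximum $m>0$, such that $2f_+$ is slow and $f_-=f_+\circ\psi$ is supported in $U_-$. A $C^2$--small bump function on a small ball will do. Fix $\eps_0>0$ with
$$8n\eps_0<\hbar\qquad\text{and}\qquad2(8n+1)\eps_0\leq m,$$
and let $\Pi$ be the group of Lemma \ref{lemma loops small} for $\delta=2\eps_0$.

Let $h_t=[K]_t^{-1}[H]_t$. For each $\ell\in\pi_1(\Ham(M,\omega))$, viewed as a central element of $\mathcal G$, consider the open set
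$$O_\ell=\{t\in[0,1]\,|\,\tg(h_t\ell)<\eps_0\}.$$
By hypothesis these sets cover $[0,1]$, and $0\in O_1$. If $O_\ell$ meets $O_{\ell'}$, then $\tg(\ell^{-1}\ell')<2\eps_0$, so $\ell^{-1}\ell'\in\Pi$. Since $[0,1]$ is connected, $\ell\in\Pi$ whenever $O_\ell$ is non-empty.

Fix any $\ell$ with $1\in O_\ell$. For $t\in[0,1]$, pick $\ell'$ with $t\in O_{\ell'}$. By Lemma \ref{lemma loops small},
$$\tg(h_t\ell)\leq\tg(h_t\ell')+\tg(\ell'^{-1}\ell)<(8n+1)\eps_0\leq m/2.$$
We can therefore apply Proposition \ref{prop core} to $(U_+,f_+,H,K)$ with $g_0=\ell$, and to $(U_-,f_-,K,H)$ with $g_0=\ell^{-1}$. Since $\ell$ is central, the two paths are $h_t\ell$ and its inverse. Adding the two inequalities gives
$$\tg(h_1\ell)+2m\geq c([f_+]\ell)+c([f_-]\ell^{-1})+\int_0^1D_t(H,K)\,dt.$$
Now $[f_-]\ell^{-1}$ is conjugate to $[f_+]\ell^{-1}$, and so
$$c([f_+]\ell)+c([f_-]\ell^{-1})\geq c([f_+]^2)=c(2f_+)=2m.$$
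Hence $\tg(h_1\ell)\geq\int_0^1D_t(H,K)\,dt$. The infimum of the left side over the $\ell$ with $1\in O_\ell$ is $\gamma(\phi_H^1,\phi_K^1)$.
\end{proof}

\section{Uniqueness of generators}

We use Theorem \ref{theo Ham} in the following form. Write $d(t)=\gamma(\phi_H^t,\phi_K^t)$, a continuous function of $t$. If $d\leq\eps_0/3$ on $[t_0,t_1]$, then
\begin{equation}\label{eq restart}
\int_{t_0}^{t_1}D_t(H,K)\,dt\leq d(t_0)+d(t_1).
\end{equation}
Indeed, by bi-invariance, $\phi_H^t(\phi_H^{t_0})^{-1}$ and $\phi_K^t(\phi_K^{t_0})^{-1}$ are at distance at most $d(t_0)+d(t)<\eps_0$. It remains to rescale $[t_0,t_1]$ to $[0,1]$ and apply Theorem \ref{theo Ham} to these two flows.

\begin{proof}[Proof of Theorem \ref{theo main}]
For rationals $p>q$ and an integer $N$, let $E_{p,q,N}$ be the set of $(t,x,y)\in I\times M\times M$ such that
$$H_k(t,x)-H_k(t,y)\geq p\quad\text{and}\quad K_k(t,x)-K_k(t,y)\leq q\quad\text{for all }k\geq N.$$
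These countably many sets are closed, and they cover the set where the asserted inequality fails. It suffices to show that they have empty interior.

Suppose that $E_{p,q,N}$ contains $J\times U_+\times U_-$, where $J$ is an open interval and $U_\pm$ are open, all non-empty. Then $D_t(H_k,K_k)\geq p-q$ for $t\in J$ and $k\geq N$. Let $\eps_0$ be the constant associated with $U_\pm$, let $d_k(t)=\gamma(\phi^t_{H_k},\phi^t_{K_k})$, and let $R$ be the residual set on which $d_k\to0$. The sets
$$\{t\in J\,|\,d_k(t)\leq\eps_0/3\text{ for all }k\geq N'\},\qquad N'\geq1,$$
are closed in $J$ and cover $R\cap J$. By Baire's theorem, one of them contains an interval $[t_0,t_1]$ with $t_0<t_1$ both in $R$. For large $k$, \eqref{eq restart} gives
$$(p-q)(t_1-t_0)\leq d_k(t_0)+d_k(t_1).$$
The right side tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol unique}]
By Theorem \ref{theo main}, $(H-K)(t,x)\leq(H-K)(t,y)$ on a dense subset of $I\times U\times U$. By continuity this holds on all of $I\times U\times U$. Now exchange $x$ and $y$.
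\end{proof}

\begin{proof}[Proof of Corollary \ref{corol L1}]
(1) Given $\eta>0$, choose a continuous $K'$ within $\eta$ of $K$ in $L^1([0,1],C^0(\overline U))$. Divide $[0,1]$ into finitely many intervals $J$, for each of which there are non-empty open sets $U_\pm\subset U$ with
$$\inf_{U_+}K'_t-\sup_{U_-}K'_t\geq\osc_UK'_t-\eta\qquad\text{for all }t\in J.$$
Applying \eqref{eq restart} to the pair $(K_k,H_k)$ on $J$, we get
$$\int_J\Big(\inf_{U_+}K_k-\sup_{U_-}K_k\Big)dt\leq\int_J\osc_UH_k\,dt+o(1).$$
Summing over $J$ gives $\liminf_k\int_0^1\osc_UH_k\,dt\geq\int_0^1\osc_UK\,dt-5\eta$.

(2) Let $x,y\in U$, and apply \eqref{eq restart} with small balls $U_+$ and $U_-$ centered at $x$ and $y$. Let $k\to\infty$, and then shrink the balls. By dominated convergence, the integral of $(H-K)(t,x)-(H-K)(t,y)$ over every subinterval of $[0,1]$ is non-positive. By symmetry this function vanishes for almost every $t$. To conclude, let $x$ and $y$ range over a countable dense subset of $U$.
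\end{proof}

\section{Examples}\label{section examples}

\subsection*{The constants}
Let $U_\pm$ be balls with disjoint closures, and let $K=0$. Let $H\geq0$ be a $C^2$--small function which equals its maximum on $U_+$ and vanishes on $U_-$. Then $H$ and $-H$ are slow, so $c(H)=\tg(H)=\max H$. Equality holds in Theorem \ref{theo base}(2), with $U=U_+$, and in Corollary \ref{corol two sets}.

Now let $U$ be a small Darboux ball of capacity $a$, contained in a slightly larger one of displacement energy less than $a+\eps$. Let $H\geq0$ be autonomous, supported in the larger ball, and equal to $C>a+\eps$ on $U$. By Proposition \ref{prop spectral}, $c(tH)<a+\eps$ and $c(-tH)\leq0$ for all $t\geq0$. So $\tg(\tp^t_H)<a+\eps$ for all $t$, while $c(H)<C$. Hence Theorem \ref{theo base} is false with any factor larger than $1$ in place of $\frac12$.

\subsection*{The exceptional set can have positive measure}
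Take a Darboux chart containing $[-5a,5a]^{2n}$ and a compact nowhere dense set $Y\subset[0,a]$ of positive measure. Let $Z$ be the set of points of $[0,a]^{2n}$ with $q_1\in Y$. There are functions $S(q_1)$ of arbitrarily small uniform norm with $S'=2a$ near $Y$. After a cut-off outside $[-4a,4a]^{2n}$, such a function displaces $Z$, and hence a neighborhood of $Z$.

Let $0\leq H_k\leq1$ be autonomous, equal to $1$ on $Z$, and supported in the $\frac1k$--neighborhood of $Z$. By Proposition \ref{prop spectral}, $\tg(\tp^t_{H_k})\to0$ uniformly in $t$. But $H_k$ converges pointwise to the indicator function of $Z$. With $K_k=0$, the inequality of Theorem \ref{theo main} fails on $I\times Z\times(M\setminus Z)$.

\subsection*{The hypothesis on the whole path}
Let $\Gamma_0=\omega(\ker c_1|_{\pi_2(M)})$. This is a finitely generated subgroup of $\R$, which is zero exactly when $M$ is monotone. It is dense, for instance, for a product of three spheres with rationally independent areas.

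\begin{prop}\label{prop examples}
If $M$ is not monotone, it contains disjoint displaceable open balls $U_\pm$ with the following properties.
\begin{enumerate}
\item For arbitrarily large $C$, there is a Hamiltonian $H$ with $H=C$ on $U_+$, $H=0$ on $U_-$, and $\tp_H^1=1$.
\item If $\Gamma_0$ is dense, there are Hamiltonians $H_k$ with $H_k=1$ on $U_+$, $H_k=0$ on $U_-$, and $\tg(\tp_{H_k}^t)\to0$ for almost every $t\in[0,1]$.
\end{enumerate}
\end{prop}

For $C>\chz(U_+)+\chz(U_-)$, the Hamiltonian in (1) violates \eqref{eq HLS} on $U_+$ or on $U_-$. So \eqref{eq HLS} characterizes monotone manifolds. By (2), Theorem \ref{theo main} and Corollary \ref{corol unique} become false if the flows are assumed to converge only for almost every $t$.

\begin{proof}
We first find small disjoint closed balls $B_\pm$ such that, for every $a\in\Gamma_0$, some contractible Hamiltonian loop has a generator $L$ with
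\begin{equation}\label{eq loop}
L=0\text{ on }B_-,\qquad L(s,\cdot)=l(s)\text{ on }B_+,\qquad\int l=a,
\end{equation}
for some function of time $l$. Loops can be concatenated and reversed, so it suffices to treat finitely many generators $a=\omega(\Sigma)$ with $c_1(\Sigma)=0$.

Since $c_1(\Sigma)=0$, the class $\Sigma$ lifts to the unitary frame bundle of $M$. Represent the lift by a smooth map on $[0,1]^2$, equal to a fixed frame near the boundary, and let $u$ be its projection to $M$. Surfaces are monotone, so $\dim M\geq4$ and the finitely many maps $u$ all miss some ball $B_-$. Darboux's theorem with parameters gives symplectic embeddings $e_{s,t}$ of a small ball $B(r)$ into $M\setminus B_-$, with $e_{s,t}(0)=u(s,t)$. Near the boundary of the square they equal one embedding $e$, independent of $\Sigma$. Let $B_+$ be the image under $e$ of the closed ball of radius $r/2$.

For each $s$, cut off the Hamiltonian generating the isotopy $t\mapsto e_{s,t}$. This gives a smooth family $\psi_{s,t}\in\Ham(M,\omega)$ which fixes $B_-$ pointwise and satisfies
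$$\psi_{s,t}\circ e=e_{s,t}\text{ on }B(r/2),\qquad\psi_{s,0}=\psi_{0,t}=\psi_{1,t}=\mathrm{Id}.$$
The loop $s\mapsto\psi_{s,1}$ is contractible and fixes $B_+$ and $B_-$ pointwise. Let $L$ be its generator vanishing on $B_-$. On $B_+$ it is a function $l(s)$. The orbits $s\mapsto\psi_{s,1}(x)$, capped by $(s,t)\mapsto\psi_{s,t}(x)$, form a connected family of critical points of the action, so they all have the same action. This action is $0$ for $x\in B_-$, and it is $\int l\pm\omega(\Sigma)$ for $x=e(0)$. Reversing the loop if necessary, we obtain \eqref{eq loop}.

Let $U_-$ be the interior of $B_-$. Choose $\chi:M\to[0,1]$ supported in the interior of $B_+$ and equal to $1$ on a smaller ball $U_+$. Given a positive $a\in\Gamma_0$ and $0<\tau<a$, reparametrize the loop \eqref{eq loop} so that $L$ is supported in $(0,\tau)\times M$, and extend $L$ with period $a$ in time. Set
$$H(t,x)=L(t,x)+(1-l(t))\chi(x).$$
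Then $H=1$ on $U_+$ and $H=0$ on $U_-$. The flow of $L$ fixes $\supp\chi$ pointwise, so
$$\tp_H^t=\tp_L^t\,\tp_\chi^{\,\theta(t)},\qquad\theta(t)=t-\int_0^tl.$$
For $j\geq0$ and $t\in[ja+\tau,(j+1)a]$, we have $\tp_L^t=1$ and $\theta(t)=t-(j+1)a$. Hence $\tg(\tp_H^t)\leq a$ for such $t$, and $\tp_H^{(j+1)a}=1$. Rescaling $[0,(j+1)a]$ to $[0,1]$ proves (1), with $C=(j+1)a$.

For (2), take positive $a_k\in\Gamma_0$ tending to $0$, and $\tau_k=2^{-k}a_k$. The resulting Hamiltonian $H_k$ satisfies $\tg(\tp_{H_k}^t)\leq a_k$ outside a subset of $[0,1]$ of measure at most $2^{-k}(1+a_k)$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
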